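# Exact weak-disorder scaling of the classical magnetoresistance in a random magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical magnetoresistivity of two-dimensional fermions in a weak, smooth random magnetic field at an arbitrary ratio $b$ of the mean field to the random one. With the dynamics regularized by a noise that is removed after the weak-disorder limit, we prove that $\rho_{xx}/\rho_0$ tends to a universal function $F(b)$. This function is the effective diffusivity of a flow whose stream function is the random flux through the cyclotron orbit. We find $F=1+b^2-8b^4/\pi^2+\dots$, so the accepted self-consistent formula is not the true limit. We bound $F$ from both sides at every $b$ and show that it does not saturate. A diagrammatic calculation gives the leading correction at finite disorder strength.

---

In Drude theory the longitudinal resistivity of an isotropic two-dimensional electron gas equals $\rho_0=m/e^2n_e\tau$ in any magnetic field. A classical magnetoresistance (MR) therefore probes what this theory omits, above all the memory of disorder that a particle has already crossed. Such memory is especially strong in a smooth random magnetic field (RMF), which acts on composite fermions near half filling [1] and on electrons under a rough magnetic overlayer [2].

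The standard model has a total field $\bar B+\delta B(\mathbf r)$, where $\delta B$ is Gaussian with spectrum $\tilde W_B(q)=8\pi d^2B_0^2e^{-2qd}$. Its parameters are

$$
\alpha=\frac{eB_0d}{mcv_F},\qquad b=\frac{\bar B}{B_0},\qquad \frac1\tau=\frac{2\alpha^2v_F}{d},\qquad \Omega\equiv\omega_c\tau=\frac b{2\alpha}.
\tag{1}
$$

For weak disorder, $\alpha\ll1$, Mirlin, Wilke, Evers, Polyakov and Wölfle [3] found that cyclotron returns give $\Delta\rho_{xx}/\rho_0=b^2$ at small $b$. Inserting the renormalized scattering time into their one-loop diagram, they obtained

$$
\rho_{xx}/\rho_0=\tfrac12+\left(\tfrac14+b^2\right)^{1/2}=1+b^2-b^4+\dots
\tag{2}
$$

This formula is the one quoted in the review [4], and to our knowledge it has not been superseded. No small parameter controls it at $b\sim1$.

Related regimes are better understood. In stronger fields, $b\gg\alpha^{-1/3}$, orbits drift adiabatically along contours of the enclosed flux [5]. When separate short-range scatterers make the orbits diffuse, transport has been mapped onto advection and diffusion [2,6]. Rigorous kinetic limits in a magnetic field are known for obstacle models. They are either Markovian [7] or retain only consecutive recollisions with one obstacle [8].

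Here we find the limit $\alpha\to0$ at any fixed $b$, with one and the same RMF producing both the diffusion and the drift. We then evaluate the limiting function and its leading correction in $\alpha$.

A counting argument shows what has to be summed. The guiding center diffuses with $D_0=R_c^2/2\tau$, where $R_c=v_F/\omega_c$. It thus stays within one cyclotron radius for a time $\tau$, during which the trajectory crosses itself about $\Omega^2$ times. The two deflections at a crossing have covariance of order $\alpha^2$, so the total effect is of order $\alpha^2\Omega^2\sim b^2$. Every diagram with one disorder line per crossing survives as $\alpha\to0$, however the lines are interlaced. Their sum describes a diffusing guiding center carried along by a frozen flow, with Péclet number of order $b$.

To make this precise, we measure lengths in $R_c$ and times in $\tau$. Then $v_F=\omega_c=\Omega$ and $D_0=1/2$. The random frequency $\xi=e\,\delta B/mc$ has spectrum

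$$
w(q)=2\pi b^2e^{-b^2q/\Omega}.
$$

We realize $\xi$ by filtering a fixed white noise, to which it tends as $\Omega\to\infty$. Let $\mathbf n=(\cos\phi,\sin\phi)$ be the direction of motion, and let $\mathcal T$ denote $\partial/\partial\phi$ at fixed $\mathbf r$. The motion is generated by

$$
L=\Omega\,\mathbf n\cdot\nabla+[\Omega+\xi(\mathbf r)]\,\mathcal T+\kappa(\nabla^2+\mathcal T^2).
\tag{3}
$$

The last term is the regularizing noise. We send $\kappa\to0$ after $\Omega\to\infty$.

The guiding center is $\mathbf R=(X,Y)=\mathbf r+\mathbf n_\perp$, with $\mathbf n_\perp=\hat{\mathbf z}\times\mathbf n$. Writing $\partial_\phi$ for the derivative at fixed $\mathbf R$, we have

$$
\mathcal T=\partial_\phi-\mathbf n\cdot\nabla,\qquad L=\Omega\,\partial_\phi+\xi\mathcal T+\kappa(\nabla^2+\mathcal T^2).
$$

A bar will denote the average over $\phi$ at fixed $\mathbf R$. For any $u(\mathbf R)$, Stokes' theorem gives

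$$
\overline{\mathcal T^2u}=\tfrac12\nabla^2u,\qquad
\overline{\xi\mathcal Tu}=\nabla\cdot(\psi\,\hat{\mathbf z}\times\nabla u),\qquad
\psi(\mathbf R)=\int_{|\mathbf r-\mathbf R|<1}\frac{d^2r}{2\pi}\,\xi(\mathbf r).
\tag{4}
$$

For white noise, $\psi=b\Psi/2$ with $\langle\Psi^2\rangle=2$. The variance of $\Psi$ is distributed over wave numbers with the probability density

$$
P(q)=2J_1^2(q)/q .
$$

Angular brackets denote the average over disorder and $\phi$, and $\|f\|^2=\langle|f|^2\rangle$.

Equation (4) points to the limiting operator $\bar L=\nabla\cdot(\nu\nabla+\psi\,\hat{\mathbf z}\times\nabla)$, with some bare diffusivity $\nu$. Its effective diffusivity is $\nu\|\nabla u\|^2$, where $u=X+\chi$ solves $\bar Lu=0$ and $\nabla\chi$ is stationary with zero mean. Let $\Gamma$ project onto such gradient fields, and define

$$
A=\Gamma\,\Psi\,\hat{\mathbf z}\times,\qquad g=\Gamma\,\Psi\hat{\mathbf y},\qquad \|g\|=1 .
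$$

The operator $A$ is antisymmetric, and $\bar Lu=0$ becomes $(1+\beta A)\nabla\chi=-\beta g$ with $\beta=b/2\nu$. The effective diffusivity is therefore $\nu F(b/2\nu)$, where

$$
F(b)=1+b^2\left\langle g\cdot(1+b^2A^\dagger A)^{-1}g\right\rangle=1+b^2\int_0^\infty\frac{d\mu(\lambda)}{1+b^2\lambda}.
\tag{5}
$$

This is the Stieltjes representation of Avellaneda and Majda [9]. The probability measure $\mu$ has moments $\mu_n=\|A^ng\|^2$.

On Wick polynomials in the white noise, $A=A_+-A_+^\dagger$, where $A_+$ raises the degree by one. It turns a longitudinal wave $\mathbf k$ into $\mathbf K=\mathbf k+\mathbf q$ with amplitude $\Psi_{\mathbf q}\,\hat{\mathbf k}\times\hat{\mathbf K}$. Let $\theta$ be the angle between $\mathbf k$ and $\mathbf q$, and put $M=\max(k,q)$ and $r=\min(k,q)/M$. Expanding $K^{-2}$ in harmonics of $\theta$ gives

$$
\int\frac{d\theta}{2\pi}\frac{\sin^2\theta}{K^2}=\frac1{2M^2},\qquad
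\int\frac{d\theta}{2\pi}\frac{\sin^2\theta\cos\theta}{K^2}=-\frac r{4M^2}.
\tag{6}
$$

The mean square amplitude is thus $\int dq\,P(q)\,q^2/M^2\le1$. Symmetrization costs at most a factor $n+1$, so

$$
\|A_+f\|^2\le(n+1)\|f\|^2\quad\text{for $f$ of degree }n.
\tag{7}
$$

By (7), polynomials are analytic vectors of $A$. Nelson's theorem then makes $A$ essentially skew-adjoint on them. Hence the equation for $\nabla\chi$ can be solved to any accuracy by a polynomial in modes of bounded wave number, with $\chi$ itself stationary and square integrable.

We now connect (3) with (5) by a perturbed test function argument. Define

$$
\|f\|_{-1}^2=\left\langle f\,(-\nabla^2-\mathcal T^2)^{-1}f\right\rangle ,
$$

so that $\|\nabla\cdot\mathbf h+\mathcal Th\|_{-1}\le\|\mathbf h\|+\|h\|$. We use a standard inequality for stationary Markov processes [10], which for (3) reads

$$
\left\langle\left(\int_0^tf\,dt'\right)^2\right\rangle\le\frac{24\,t}{\kappa}\,\|f\|_{-1}^2 .
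$$

Suppose that $U-x$ is stationary and square integrable. By Itô's formula, the increment of $U$ along a trajectory is a martingale plus $\int LU\,dt$. Consequently

$$
\left|\sqrt D-\left[\kappa\|\nabla U\|^2+\kappa\|\mathcal TU\|^2\right]^{1/2}\right|\le(12/\kappa)^{1/2}\,\|LU\|_{-1},
\tag{8}
$$

where $D$ is either the upper or the lower limit of $\langle[x(t)-x(0)]^2\rangle/2t$ as $t\to\infty$. It remains to construct a $U$ with small $\|LU\|_{-1}$.

Set

$$
\gamma=\int_0^\infty\frac{b^2e^{-b^2y}\,dy}{\sqrt{1+\kappa^2y^2}},\qquad \nu=\frac{\gamma+3\kappa}2 .
\tag{9}
$$

Given $\epsilon>0$, choose a polynomial approximation $u=X+\chi(\mathbf R)$ as above, such that $\|\bar Lu\|_{-1}\le\epsilon$ and $\nu\|\nabla u\|^2$ is within $\epsilon$ of $\nu F(b/2\nu)$. Split $\xi=\xi_<+\xi_>$ at the wave number $Q=\Omega^{1/3}$. For large $\Omega$, the part $\xi_>$ is independent of both $u$ and $\xi_<$. We take $U=u+u_1+u_2$, with

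$$
u_1=G\,\xi_>\mathcal Tu,\qquad G=-(\Omega\partial_\phi+\kappa\nabla^2)^{-1},
$$

$$
\Omega\,\partial_\phi u_2=\overline{f_0}-f_0,\qquad \overline{u_2}=0,\qquad f_0=\xi_<\mathcal Tu+\kappa\nabla^2u+(\kappa+\gamma)\mathcal T^2u .
$$

Let $\mathsf E_>$ be the average over $\xi_>$, and put $\tilde u=u_1+u_2$. Substitution gives the identity

$$
\begin{aligned}
LU={}&\overline{f_0}+\mathcal T\left[\mathsf E_>(\xi_>u_1)-\gamma\mathcal Tu\right]\\
&+\mathcal T\left[(\xi_<+\kappa\mathcal T)\tilde u\right]+\kappa\nabla^2u_2+(1-\mathsf E_>)\,\xi_>\mathcal T\tilde u .
\end{aligned}
\tag{10}
$$

We estimate its five terms. Constants $C$ may depend on $b$, $\kappa$ and $u$, but not on $\Omega$.

By (4), $\overline{f_0}$ equals $\bar Lu$ with $\psi$ replaced by the flux of $\xi_<$. This flux converges to $\psi$ in every moment, so $\limsup\|\overline{f_0}\|_{-1}\le\epsilon$.

The other terms require bounds on $u_1$. A Fourier component of $\mathcal Tu$ has the form $h(\phi)e^{i\mathbf k\cdot\mathbf r}$, with $k$ bounded and $h$ uniformly smooth. A mode $\mathbf q$ of $\xi_>$ shifts its wave vector to $\mathbf p=\mathbf k+\mathbf q$. Write $G(he^{i\mathbf p\cdot\mathbf r})=(G_{\mathbf p}h)e^{i\mathbf p\cdot\mathbf r}$.

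In guiding-center variables, $G$ divides the $j$th harmonic $c_j$ of $he^{-i\mathbf p\cdot\mathbf n_\perp}$ by $\kappa p^2-ij\Omega$. Stationary phase gives $|c_j|^2\le C/p$ for $|j|\le p/2$, and Parseval's identity controls the remaining harmonics. Hence

$$
\|G_{\mathbf p}h\|^2\le C\left(p^{-5}+p^{-3}\Omega^{-1}+p^{-2}\Omega^{-2}\right).
\tag{11}
$$

From $\mathcal T=\partial_\phi-\mathbf n\cdot\nabla$ and from the commutation rule $\mathcal TG=G\mathcal T+\Omega\,G(\mathbf n_\perp\cdot\nabla)G$ we get, respectively,

$$
\|\mathcal TG_{\mathbf p}h\|\le\frac{\|h\|}\Omega+p\|G_{\mathbf p}h\|,\qquad
\|\mathcal TG_{\mathbf p}h\|\le\|G_{\mathbf p}h'\|+\frac\Omega{\kappa p}\|G_{\mathbf p}h\| .
$$

Use the first bound for $p<\sqrt\Omega$ and the second for $p>\sqrt\Omega$. Integrating the squares with weight $w(q)\,d^2q$ over $q>Q$ yields

$$
\|u_1\|^2\le C\Omega^{-1},\qquad \|\mathcal Tu_1\|^2\le C\Omega^{-1/3}.
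\tag{12}
$$

On Gaussian polynomials of fixed degree, multiplication by $\xi_<$ costs at most a factor $CQ$ in norm. It follows that $\|\xi_<u_1\|\le C\Omega^{-1/6}$ and $\|u_2\|\le CQ/\Omega$. A further derivative or factor $\xi_<$ applied to $u_2$ gives at most $CQ^2/\Omega$. The third and fourth terms of (10) therefore tend to zero.

The fifth term has no zeroth angular harmonic at fixed $\mathbf r$, and $\mathcal T\tilde u$ is at most linear in $\xi_>$. Wick's theorem and (12) bound its squared norm $\|\cdot\|_{-1}^2$ by

$$
2\,\|\mathcal T\tilde u\|^2\,\sup_{\mathbf K}\int\frac{d^2q}{(2\pi)^2}\frac{w(q)}{1+|\mathbf K+\mathbf q|^2}\le C\,\Omega^{-1/3}\ln\Omega .
\tag{13}
$$

In the second term, $\mathsf E_>(\xi_>u_1)$ replaces $h$ by $\int_{q>Q}w(q)\,G_{\mathbf k+\mathbf q}h\,d^2q/(2\pi)^2$. By (11), the range $q<y_0\Omega$ contributes at most $C(Q^{-1/2}+y_0^{1/2})$ for small $y_0$. For $\mathbf q=\Omega\mathbf y$ with $y>y_0$, we have

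$$
\Omega^2G_{\mathbf p}h\to\frac{h}{\kappa y^2-i\mathbf y\cdot\mathbf n},\qquad \Omega^2\|G_{\mathbf p}\|\le \frac C{y^2}.
$$

Dominated convergence, followed by $y_0\to0$, shows that the integral tends to $\gamma h$ with $\gamma$ given by (9). The second term thus vanishes too, and $\limsup\|LU\|_{-1}\le\epsilon$.

We still need the square bracket in (8). The gradients $\nabla u$ and $\nabla u_1$ are orthogonal, and $\|\mathcal Tu\|^2=\|\nabla u\|^2/2$. The definition of $u_1$ gives

$$
\kappa\|\nabla u_1\|^2=\langle\xi_>u_1\,\mathcal Tu\rangle\to\gamma\|\mathcal Tu\|^2 .
$$

The bracket therefore tends to $\nu\|\nabla u\|^2$. Since $\epsilon$ was arbitrary, $D\to\nu F(b/2\nu)$.

For the Hall component, substitute $\mathbf r=\mathbf R-\mathbf n_\perp$ in the Kubo formula. This gives $|D_{xy}|=\Omega/2$ up to a term $\langle f_1L^{-1}f_2\rangle$, where $f_1$ and $f_2$ are components of $\xi\mathbf n\pm\kappa\mathbf n_\perp$. That term is at most $\kappa^{-1}\|f_1\|_{-1}\|f_2\|_{-1}$, which is $O(\ln\Omega)$ by the integral in (13). Inverting the conductivity tensor, we find $\rho_{xx}/\rho_0\to2\nu F(b/2\nu)$. Finally, $\nu\to1/2$ as $\kappa\to0$, and we reach our central result:

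$$
\boxed{\ \lim_{\kappa\to0}\,\lim_{\alpha\to0}\ \rho_{xx}/\rho_0=F(b)\quad\text{for every }b>0.\ }
\tag{14}
$$

The function $F$ is universal. The proof applies to any isotropic spectrum that is a continuous, rapidly decaying function of $qd$ with $\tilde W_B(0)>0$, if one defines $b^2=(e/mc)^2\tilde W_B(0)\tau^2/2\pi R_c^2$.

The next task is to evaluate $F$. Its $b^4$ term is a two-loop integral of a kind familiar from Gaussian flows [11], which here can be done in closed form. Let $g_f$ be $g$ with its Fourier components multiplied by a real function $f(k)$. Since $\Gamma$ removes constants, $Ag_f=A_+g_f$. The two Wick pairings and (6) give

$$
\|Ag_f\|^2=\iint dk\,dq\,P(k)P(q)\left[\frac{q^2}{M^2}f(k)^2+\frac{r^2}2f(k)f(q)\right].
\tag{15}
$$

The first term is the nested diagram and the second is the crossed one. In particular, $A_+^\dagger A_+g=g_S$, where

$$
S(k)=\int dq\,P(q)\left[\frac{q^2}{M^2}+\frac{r^2}2\right]\le\frac32 .
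$$

Therefore

$$
\mu_1=\int P S\,dk=\frac12+\iint P(k)P(q)\,r^2\,dk\,dq .
$$

Using $\int_0^qk^2P\,dk=q^2(J_1^2+J_0^2-2J_0J_1/q)$, the double integral becomes $4(I_1+I_2-2I_3)$, with

$$
I_1=\int_0^\infty\frac{J_1^4}q\,dq,\qquad I_2=\int_0^\infty\frac{J_0^2J_1^2}q\,dq,\qquad I_3=\int_0^\infty\frac{J_0J_1^3}{q^2}\,dq .
$$

Integrating the derivative of $(J_0^2+J_1^2)^2$ gives $I_1+I_2=1/4$. Integrating that of $J_0J_1^3/q$ gives $4I_3=3I_2-I_1$. Thus $\mu_1=8I_1$. The tabulated value $I_1=1/\pi^2$ [12] yields

$$
F(b)=1+b^2-\frac8{\pi^2}\,b^4+O(b^6).
\tag{16}
$$

The nested diagram contributes $4/\pi^2+1/4$ to $\mu_1$, and the crossed one $4/\pi^2-1/4$. Equation (2) replaces the first number by 1, because it neglects the wave-number dependence of the self-energy, and it omits the second.

The same ingredients bound $F$ at every field. Equation (5) implies the variational inequality

$$
F-1\ge b^2\left[2\langle g\cdot g_f\rangle-\|g_f\|^2-b^2\|Ag_f\|^2\right].
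$$

Such restrictions to low Wick degree have been used to prove superdiffusion in random flows [13]. Insert (15), use $2f(k)f(q)\le f(k)^2+f(q)^2$, and choose $f=1/(1+b^2S)$.

For the upper bound, (7) gives $\mu_2=\|A_+^2g\|^2+\|g_S\|^2\le3\mu_1+\frac32\mu_1$. Jensen's inequality for the probability measure $\lambda\,d\mu/\mu_1$ converts this into a bound on (5). Together,

$$
1+\frac{b^2}{1+8b^2/\pi^2}\ \le\ 1+\int_0^\infty\frac{b^2P(k)\,dk}{1+b^2S(k)}\ \le\ F(b)\ \le\ 1+b^2-\frac{(8/\pi^2)\,b^4}{1+9b^2/2},
\tag{17}
$$

where the first step is again Jensen's inequality.

The leftmost expression exceeds (2) whenever (2) is below $\pi^2/8$. The self-consistent formula thus lies strictly below the true limit throughout $0<b<0.53$. At large $k$ we have $S\simeq16/3\pi k$, and $P\simeq2/\pi k^2$ on average. The integral in (17) then grows as $\frac34\ln b$. This proves, without any closure assumption, that the limiting MR is unbounded.

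No algebraic closure can repair (2), because the moments grow factorially:

$$
c^{\,n}\,n!\le\mu_n\le4^n(n+1)!\qquad\text{for some }c>0 .
\tag{18}
$$

The upper bound follows from (7). For the lower one, replace the white noise by a smooth, compactly supported function of unit $L^2$ norm. Denote the resulting deterministic objects by $\Psi_0$, $A_0$ and $g_0$. Since $\mu_1>0$, we can arrange $A_0g_0\ne0$. Applying the Cauchy–Schwarz inequality to the top-degree kernel of $A^ng$, for all translates of this function, gives

$$
\mu_n\ge(n+1)!\,\sup_{\mathbf R}|A_0^ng_0|^2\ge(n+1)!\,\frac{\|A_0^{n+1}g_0\|_{L^2}^2}{\|\Psi_0\|_{L^2}^2}.
$$

The norms $\|A_0^ng_0\|_{L^2}$ form a log-convex sequence, so they are bounded below by a geometric one. This proves (18).

The series (16) therefore diverges for every $b\ne0$, and $F$ is not algebraic. The upper bound in (18) nevertheless satisfies Carleman's condition. By the theory of Stieltjes series [9,14], the Padé approximants converge to $F$ from above and below at every $b$.

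It remains to consider $\kappa=0$ and small finite $\alpha$. This part is a diagrammatic calculation at the level of rigor of Ref. [3], and nothing above depends on it. As in that work, disorder lines with both ends in one passage through a correlation area are summed into angular diffusion. Every other line joins two passages through a self-crossing.

A loop lasting a time $t\lesssim1$ displaces the guiding center by $s\sim\sqrt t\gtrsim\Omega^{-1/2}$. It closes at an angle of order $s$, and there are about $\Omega^2s^2$ such crossings per unit time. Each line has weight $b^2/\Omega^2s$ and carries two angular derivatives. Each derivative costs $1/s$, except the two outermost, which act on slow functions. Hence $j$ lines on one crossing change $D$ by

$$
\delta D\sim\Omega^2s^4\left(b^2/\Omega^2s^3\right)^j .
\tag{19}
$$

For $j=1$ this is $b^2s$. It is dominated by $s\sim1$, the range contained in $F$.

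For $j\ge2$ the shortest loops dominate and give $(b^2/\sqrt\Omega)^j$. Nearly tangent crossings stay within the order of the $j=2$ term, up to logarithms, because the expansion is cut off at the angle $\alpha^{2/3}$ where the two passages merge. Attaching a line from another crossing to a short loop costs a further factor $b^2s$. The counting thus reproduces (14) without the regularization. It also leaves a single correction of order $\Omega^{-1/2}$, namely one line spanning a few revolutions.

A mode with $q\gg1$ deflects the particle where the orbit is tangent to its wave fronts. Deflections $n$ revolutions apart are correlated by the factor $e^{-q^2D_0\,2\pi n/\Omega}=e^{-nz}$, with $z=\pi q^2/\Omega$. Summing over $n$, as was done for a random potential in Ref. [3], these modes give the scattering rate

$$
\frac1{2\pi\Omega}\int dq\,w(q)\left[1+\frac2{e^z-1}\right].
$$

The first term is the Drude rate. The limiting theory replaces the second by $2/z$, which reproduces $b^2\int P\,dq$. The difference is concentrated at $q\sim\sqrt\Omega$, so it renormalizes the bare diffusivity by a factor $Z$:

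$$
Z-1=\frac{b^2}{\sqrt{\pi\Omega}}\int_0^\infty\frac{dz}{\sqrt z}\left[\frac1{e^z-1}-\frac1z\right]=\frac{\zeta(1/2)\,b^2}{\sqrt\Omega}.
$$

With $\Omega=b/2\alpha$ we obtain

$$
\rho_{xx}/\rho_0=Z\,F(b/Z),\qquad Z=1+\sqrt2\,\zeta(\tfrac12)\,\alpha^{1/2}b^{3/2}\simeq1-2.07\,\alpha^{1/2}b^{3/2}.
\tag{20}
$$

At fixed $b$ the error is of order $\alpha$, up to logarithms. For $b\ll1$ and $\omega_c\tau\gg1$, the quadratic MR of Ref. [3] is multiplied by $1-1.46/\sqrt{\omega_c\tau}$. Even at $\alpha=0.0138$, the weakest disorder simulated there, $Z-1\simeq-0.24$ at $b=1$. A quantitative test of the limiting curve must therefore include this correction.

To summarize, the weak-disorder MR in a smooth RMF is given by the universal function (5), with the exact expansion (16) and the bounds (17). It replaces the self-consistent formula (2), which fails at the first order beyond one loop. Two points are not settled here. The exchange of the limits in (14) is supported only by the counting (19). Our bounds also do not fix the growth of $F$ at $b\gg1$. Linear growth, as in (2), is what scaling suggests for a stream function with Hurst exponent $1/2$, and the analogous scaling has been proved for small Hurst exponents [15]. We have not derived that law or its slope.

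---

[1] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] L. Zielinski *et al.*, Europhys. Lett. **42**, 73 (1998); cond-mat/9704058.

[3] A. D. Mirlin, J. Wilke, F. Evers, D. G. Polyakov, and P. Wölfle, Phys. Rev. Lett. **83**, 2801 (1999); cond-mat/9905364.

[4] I. A. Dmitriev, F. Evers, I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Status Solidi B **245**, 239 (2008); arXiv:0711.4234.

[5] F. Evers, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. B **60**, 8951 (1999).

[6] D. G. Polyakov, F. Evers, A. D. Mirlin, and P. Wölfle, Phys. Rev. B **64**, 205306 (2001).

[7] M. Marcozzi and A. Nota, arXiv:1507.02451.

[8] A. Nota, C. Saffirio, and S. Simonella, arXiv:1910.12983.

[9] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).

[10] T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012), Lemma 2.4.

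[11] D. S. Dean, I. T. Drummond, and R. R. Horgan, cond-mat/0012357.

[12] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Sec. 6.579.

[13] B. Tóth and B. Valkó, J. Stat. Phys. **147**, 113 (2012).

[14] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996), Chap. 5.

[15] S. Armstrong, A. Bou-Rabee, and T. Kuusi, arXiv:2601.22142.
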